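\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zl}{{\mathbb Z}_{(\ell)}}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\leg}[2]{\big(\frac{#1}{#2}\big)}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{The Optimal Weight for Theta Series\\ of Level $\ell^n$ modulo $\ell^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Skoruppa showed that the theta series of an even lattice of level
  $\ell^n$ is congruent modulo the prime $\ell\ge5$ to a modular form
  of level~1 and weight $e/2$, where $e$ is the sum of the elementary
  divisors. It is shown here that such a congruence holds modulo
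  $\ell^m$ in every weight which lies in the necessary residue class
  and is at least $e/2+(m-1)(\ell-1)[\SL:\Gamma_0(\ell^{n-1})]$. This
  bound is best possible for all $\ell$, $m$ and $n$. Moreover, for
  $\ell\ge13$ Skoruppa's weight cannot be lowered in any genus, and
  for $\ell=5,7,11$ the exceptional genera are determined.

  \medskip\noindent
  \textit{AMS subject classifications.} 11F11, 11F27, 11F33.
\end{abstract}

\section{Statement of Results}

Fix a prime $\ell\ge5$. A modular form on $\Gamma_0(\ell^n)$ with
integral Fourier coefficients is congruent, modulo any power of
$\ell$, to a modular form of level~1 and of some unspecified weight
\cite[Th\'eor\`eme~5.4]{Se2}. For theta series and the first power of
$\ell$, Skoruppa~\cite{Sk} found a weight explicitly: if $L$ is an even
lattice of level $\ell^n$, and $e(L)$ is the sum of its elementary
divisors, then $e(L)/2$ will do. Two questions arise. What takes the
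place of this weight modulo $\ell^m$, and can it be lowered? To state
the answer, let $c_n$ be the index of $\Gamma_0(\ell^{n-1})$ in $\SL$,
so that
\[
c_1=1,\qquad c_n=\ell^{n-2}(\ell+1)\quad(n\ge2).
\]

\begin{MainTheorem}
  Let $m,n\ge1$. For an even lattice $L$ of rank $r$ and level
  $\ell^n$ put
  \[
  \kappa_m(L)=\frac{e(L)}2+(m-1)(\ell-1)\,c_n,
  \]
  and call an integer $k$ \emph{admissible} if
  $k\equiv e(L)/2\bmod \ell-1$ and $k\equiv r/2\bmod\ell^{m-1}$.
  \begin{enumerate}
  \item[(i)] For every admissible $k\ge\kappa_m(L)$ there is a modular
    form $f$ of level~$1$ and weight $k$, with Fourier coefficients in
    $\Z$, such that
    \[
    \theta_L\equiv f\bmod\ell^m .
    \]
    If $k$ is not admissible there is no such form.
  \item[(ii)] For all $\ell$, $m$ and $n$ there is an $L$ of level
    $\ell^n$ for which $\kappa_m(L)-(\ell-1)$ is admissible, but no
    such form exists in any weight below $\kappa_m(L)$.
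  \end{enumerate}
\end{MainTheorem}

All lattices in this note are even and positive definite. We write $b$
for the bilinear form, $L^\sharp$ for the dual lattice, $L(d)$ for $L$
with the form $d\cdot b$, and $\theta_L=\sum_{v\in L}q^{b(v,v)/2}$,
where $q=e^{2\pi iz}$. A lattice has level $\ell^n$ if and only if the
elementary divisors of its Gram matrix are powers
$\ell^{\alpha_1},\dots,\ell^{\alpha_r}$ of $\ell$, the largest being
$\ell^n$. In this case $r$ is even and $4$ divides $e(L)$
\cite[\S1]{Sk}. We let $s=s(L)$ be the number of elementary divisors
equal to $\ell^n$. Congruences between series are meant
coefficientwise. The primes $2$ and $3$ have to be excluded already for
$m=1$, since the root lattices $\mathsf D_4$ and $\mathsf A_2$ have
$e/2=3$ and $e/2=2$.

Part~(ii) concerns the totality of lattices of a given level. We can be
more precise and look at one genus at a time. Call a lattice $L$ of
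$\ell$-power level \emph{tight} if $\theta_L$ is not congruent modulo
$\ell$ to a form of level~1 and weight less than $e(L)/2$.

\begin{Theorem}\label{thm-genus}
  For $\ell\ge13$ every genus of lattices of $\ell$-power level
  contains a tight lattice. For $\ell\le 11$ the genus of $L$ contains a
  tight lattice if and only if $k=e(L)/2$ satisfies
  \[
  6\mid k\quad(\ell=5),\qquad 4\mid k\quad(\ell=7),\qquad
  4\mid k\text{ or }6\mid k\quad(\ell=11).
  \]
\end{Theorem}

The exceptions have a trivial cause: in the excluded weights every
modular form of level~1 is a multiple of the normalized Eisenstein
series $E_{\ell-1}$, which is $\equiv1\bmod\ell$. The proof of
Theorem~\ref{thm-genus} passes from $L$ to
\[
L^\flat=\sum_{i\ge0}\big(\ell^{-i}L\cap\ell^iL^\sharp\big).
\]
This is an even lattice of level $1$ or $\ell$. Its elementary divisors
arise from those of $L$ by reducing the exponents $\alpha_i$ modulo~2.

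\begin{Theorem}\label{thm-flat}
  A lattice $L$ of $\ell$-power level is tight if and only if
  $L^\flat$ is tight.
\end{Theorem}

For a tight lattice there is a simple numerical criterion ensuring that
the main theorem gives all possible weights modulo $\ell^m$.

\begin{Theorem}\label{thm-converse}
  Let $L$ be tight of level $\ell^n$ with $n\ge2$, and put
  $\sigma=s(\ell-1)/2$. Assume that $\ell$ does not divide the integer
  \[
  \rho=\frac{\sigma}{\sigma+(m-1)\ell}\binom{\sigma+(m-1)\ell}{m-1}.
  \]
  Then $\theta_L$ is not congruent modulo $\ell^m$ to any form of
  level~$1$ and weight less than $\kappa_m(L)$.
\end{Theorem}

We do not determine the least weight for an individual lattice which
violates these hypotheses. For large $\ell$, however, the condition on
$\rho$ is automatic.

\begin{Corollary}\label{cor-exact}
  Let $L$ be tight of level $\ell^n$, $n\ge1$, and assume that
  $\ell\nmid s+2i$ for $0\le i\le m-2$. Then the weights in part~(i) of
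  the main theorem are the only possible ones. In particular, for
  $\ell\ge\max(13,r+2m-3)$ every genus of rank $r$ and level $\ell^n$
  contains a lattice for which they are the only possible ones.
\end{Corollary}

\begin{Corollary}\label{cor-small}
  For $\ell\ge7$ all lattices of $\ell$-power level and rank $2$ or $4$
  are tight.
\end{Corollary}

\begin{proof}[Proof of Corollaries~\ref{cor-exact} and~\ref{cor-small}]
  The assumption of Corollary~\ref{cor-exact} forces $m-1<\ell$. Hence
  $\rho\equiv\binom{-s/2}{m-1}\not\equiv0\bmod\ell$, which settles the
  case $n\ge2$. For $n=1$ a possible weight has the form
  $e(L)/2+\nu(\ell-1)$ with $\ell^{m-1}\mid s+2\nu$, and $\nu\ge0$ by
  tightness. So $\nu\ge m-1$. The last assertion follows from
  Theorem~\ref{thm-genus}.

  For Corollary~\ref{cor-small} we may assume by Theorem~\ref{thm-flat}
  that $L$ has level $\ell$. Then $0<s<r$. Since
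  $\theta_{L(\ell)}\equiv\theta_L^\ell\bmod\ell$, the lattice $L$ is
  tight if and only if $L(\ell)$ is \cite[\S2.2, Lemme~1]{Se1}. Passing
  to $L(\ell)^\flat$ if necessary, we can thus assume $s\le r/2$. Then
  $e(L)/2$ is one of $\frac{\ell+1}2$, $\frac{\ell+3}2$, $\ell+1$, and
  $e(L)/2-(\ell-1)$ is negative or equal to~$2$. There are no nonzero
  forms of such a weight.
\end{proof}

As an example take $x^2+xy+86y^2$, of discriminant $-7^3$. Here $s=1$
and $\kappa_m=172+336(m-1)$. By the two corollaries, the least weight of
a form of level~1 congruent to its theta series modulo $7$, $7^2$,
$7^3$, $7^4$ is
\[
172,\qquad 526,\qquad 1030,\qquad 3088,
\]
respectively.

The existence statement for $m=1$ is the main theorem of~\cite{Sk}.
Congruences modulo $\ell$ for Siegel theta series of certain lattices
of level $\ell$ are due to B\"ocherer and Nagaoka~\cite{BN}. For binary
forms, B\"ocherer and Kikuta \cite[\S6]{BK} showed that a high power of
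$\ell$ in the level forces a high weight modulo $\ell$. The removal of
$\ell$ from the level modulo $\ell^m$ is studied, for Galois
representations, in~\cite{CKW}. Our proofs use several classical ideas.
The trace argument of Lemma~\ref{lem-level-l} goes back to Serre
\cite[\S3.2]{Se1}, and that lemma is an explicit form of the
Deligne--Rapoport description of $X_0(\ell)$ \cite{DR}. For $n\ge2$ the
number $1/c_n$ is the bound on the valuation of the Hasse invariant in
the theory of the canonical subgroup \cite[Ch.~3]{Ka}. Estimates like
the first assertion of Theorem~\ref{thm-growth} below originate in the
work of Deligne and Dwork on $j(\ell z)$ \cite{Dw}; see \cite{KR} and
\cite{ARR} for recent results of this type on Eisenstein series and
theta cycles. What is needed here in addition is the exact pole order
for theta series, together with the leading term.

\section{Proof of the Main Theorem}

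The idea is to compare $\theta_L$ with the eta product
\[
\eta_L(z)=\prod_{i=1}^r\eta(\ell^{\alpha_i}z),
\]
which has weight $r/2$ and is congruent to $\eta^{e(L)}$ modulo $\ell$.
The quotient $\Phi_L=\theta_L/\eta_L$ turns out to be a polynomial in
functions $f(\ell^iz)$ with $f$ of level prime to $\ell$. We then study
the poles which such functions acquire, modulo $\ell^m$, at the zeros of
$E_{\ell-1}$.

Let $M_k$ be the module of forms of level~1 and weight $k$ with
coefficients in $\Zl$. Then $\bigoplus M_k=\Zl[E_4,E_6]$, and each $M_k$
has a basis with coefficients in~$\Z$. We write $\bar f$ for the image
of $f\in M_k$ in the polynomial ring $\F_\ell[X,Y]$, where $X=\bar E_4$
and $Y=\bar E_6$. Put $E=E_{\ell-1}$ and $A=\bar E$. By
Swinnerton-Dyer~\cite{SwD}, $A$ is squarefree and prime to
$\bar E_{\ell+1}$. It is also prime to the irreducible polynomial
$\bar\Delta$, where $\Delta=\eta^{24}$, since $A(1,1)=1$.

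Let $N$ be a multiple of $24$ which is prime to $\ell$. All congruences
below take place in the $\ell$-adic completion $\cQ$ of
$\Zl((q^{1/N}))$. The substitution $q\mapsto q^\ell$ defines an
endomorphism $V$ of $\cQ$ with $Vf\equiv f^\ell\bmod\ell$. Half-integral
powers of elements of $1+\ell\cQ$ are defined by the binomial series.
Let $R\subset\cQ$ be the ring of modular functions on $\Gamma(N)$ which
are holomorphic in the upper half plane and have coefficients in $\Zl$.
Clearly $R\cap\ell\cQ=\ell R$. For $f$ in $R$ and $\gamma$ in $\SL$, the
function $f\circ\gamma$ has coefficients in $\Zl[e^{2\pi i/N}]$, and it
lies in $R$ if $\gamma$ is diagonal modulo $N$ (the $q$-expansion
principle, \cite[VII.3]{DR}). In particular, $R$ is integral over
$\Zl[j]$.

The form $\eta^2$ has weight~1 and a character which is trivial on
$\Gamma(12)$. Let $\epsilon$ be the value of this character at the
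matrices congruent to the scalar $\ell$ modulo~$12$. Then
$\epsilon=\pm1$. We put $\varpi=\epsilon\ell$ and
\[
J_k=\frac{E_k}{\eta^{2k}},\qquad t=J_{\ell-1},\qquad
g=\frac{\eta^\ell}{V\eta},\qquad x=\frac{\eta^2}{V\eta^2},\qquad
y=\frac\varpi x .
\]
The $J_k$ $(k\ge4)$ lie in $R$, and $t$ and $x$ are units of $\cQ$. One
has $g^2=\eta^{2\ell-2}x$, and $E\equiv g\equiv1$, $t\equiv x$
modulo~$\ell$. Finally, let
\[
I=tR+\ell R .
\]
The ring $R/I$ is reduced, because $R/\ell R$ is the coordinate ring of
the modular curve of level $N$ in characteristic $\ell$, on which the
Hasse invariant has simple zeros \cite[Theorem~12.4.3]{KM}.

The first lemma disposes of the auxiliary level $N$.

\begin{Lemma}\label{lem-descent}
  \begin{enumerate}
  \item[(a)] Let $f\in M_k$ and $\nu\ge0$. If $f/\eta^{2k}$ is in
    $t^\nu R+\ell^m\cQ$, then $f$ is in
    $E^\nu M_{k-\nu(\ell-1)}+\ell^mM_k$.
  \item[(b)] A modular form $F$ of weight $k$ on $\Gamma_0(\ell^n)$ with
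    coefficients in $\Zl$ is congruent modulo $\ell^m$ to an element of
    $M_k$ if and only if $F/\eta^{2k}\in R+\ell^m\cQ$.
  \item[(c)] For $L$ of level $\ell^n$, the series $\theta_L$ is
    congruent modulo $\ell^m$ to an element of $M_k$ if and only if $k$
    is admissible and $\theta_L/\eta^{2k}\in R+\ell^m\cQ$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (a) The twelfth power of $f/(\eta^{2k}t^\nu)$ is the quotient of
  $f^{12}/\Delta^k$ by $E^{12\nu}/\Delta^{\nu(\ell-1)}$, and these are
  polynomials in $j$. Its reduction modulo $\ell$ lies therefore in
  $\F_\ell(j)$. By assumption it is integral over $\F_\ell[j]$, so it is
  a polynomial. Hence $A^{12\nu}$ divides $\bar f^{12}\bar\Delta^i$ for
  some $i$, and $A^\nu$ divides $\bar f$. Write
  $f=E^\nu f_1+\ell f_2$. Then
  $\ell f_2/\eta^{2k}\equiv t^\nu f_3\bmod\ell^m$ with $f_3\in R$, and
  necessarily $f_3\in\ell R$. Thus $f_2$ satisfies the hypothesis with
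  $m-1$, and we conclude by induction.

  (b) The condition is obviously necessary. By
  \cite[Th\'eor\`eme~5.4]{Se2}, $F$ is an $\ell$-adic modular form of
  weight $k$. So $F\equiv f\bmod\ell^m$ for some $f\in M_{k'}$, where
  $k'=k+\nu(\ell-1)$ and $\ell^{m-1}\mid\nu$. As
  $E^{\ell^{m-1}}\equiv1\bmod\ell^m$, we can assume $\nu\ge0$, and we have
  $f/\eta^{2k'}\equiv t^\nu F/\eta^{2k}$. Now apply~(a).

  (c) For admissible $k$ the integer $d=(2k-r)/(\ell-1)$ is divisible
  by $\ell^{m-1}$ and has the parity of $\sum\alpha_i$. The forms $g$ and
  $\theta_L$ have the weights $\frac{\ell-1}2$ and $\frac r2$ and the
  characters $\leg\cdot\ell$ and $\leg\cdot\ell^{\sum\alpha_i}$. Hence,
  for large admissible $k$, the product $g^d\theta_L$ is a form of
  weight $k$ on $\Gamma_0(\ell^n)$ congruent to $\theta_L$ modulo
  $\ell^m$. As in (b), $\theta_L$ is then congruent to an $f\in M_{k'}$
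  with $k'$ admissible and arbitrarily large. Two forms of level~1 which
  are congruent modulo $\ell^m$ and nonzero modulo $\ell$ have weights
  congruent modulo $\ell^{m-1}(\ell-1)$ \cite[Th\'eor\`eme~1]{Se1}. So
  only admissible weights occur, and for these we apply (a) to $f$ as
  before.
\end{proof}

\begin{Lemma}\label{lem-level-l}
  There is a subring $R'$ of $\cQ$ containing $R$, $VR$, $x$ and $y$
  such that
  \begin{enumerate}
  \item[(a)] $x^\nu R'\subseteq R+\ell^{\nu+1}\cQ$ for all $\nu\ge0$,
  \item[(b)] $R'\cap\ell\cQ=yR'$ and $R'=R+yR'$,
  \item[(c)] $t\equiv x+y^\ell$ and $Vt\equiv x^\ell+y$ modulo $\ell R'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Choose in $\Gamma(N)$ a matrix
  $\gamma=\left(\begin{smallmatrix}a&b\\c&\ell d\end{smallmatrix}\right)$
  with integral $d$, and put
  $\gamma'=\left(\begin{smallmatrix}\ell a&b\\c&d\end{smallmatrix}\right)$.
  Then $\gamma'$ is diagonal modulo $N$, it is congruent to $\ell$ modulo
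  $12$, and $\ell\cdot\gamma(\ell z)=\gamma'z$. For a modular function
  $f$ on $\Gamma'=\Gamma(N)\cap\Gamma_0(\ell)$ set
  $f^*(z)=f(\gamma(\ell z))$. Let $R'$ consist of those $f$ which are
  holomorphic in the upper half plane and for which both $f$ and $f^*$
  lie in $\Zl((q^{1/N}))$. For $f\in R$ we have $f^*=Vf$ and
  $(Vf)^*=f\circ\gamma'\in R$. The transformation law of $\eta^2$ gives
  \[
  x^*=y,\qquad y^*=x,\qquad (Vt)^*=t .
  \]
  So $R'$ contains $R$, $VR$, $x$ and $y$.

  The identity and the matrices
  $\gamma\left(\begin{smallmatrix}1&Ni\\0&1\end{smallmatrix}\right)$,
  $0\le i<\ell$, represent $\Gamma'\backslash\Gamma(N)$. If $f\in R'$ and
  $f^*=\sum a_\lambda q^{\lambda/N}$, the trace of $f$ to $\Gamma(N)$ is
  therefore
  \[
  f+\ell\sum a_{\ell\lambda}\,q^{\lambda/N}\in R .
  \]
  Since $(x^\nu f)^*=y^\nu f^*$ is divisible by $\ell^\nu$, this
  proves~(a). If $f\in R'\cap\ell\cQ$, then $f/y$ and $(f/y)^*=f^*/x$
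  have coefficients in $\Zl$. This is the first assertion of (b), and the
  second follows from it and from (a) with $\nu=0$. Finally,
  $t-x-y^\ell$ and $Vt-x^\ell-y$ both lie in $\ell\cQ$ and are
  interchanged by $*$, which proves~(c).
\end{proof}

We now turn to $\theta_L$. For a positive integer $a$ prime to $\ell$
and $\mu\in\Zl/\Z$ put
\[
\vartheta_{a,\mu}=\frac1\eta\sum_{u\in\mu+\Z}q^{au^2}.
\]
If $D$ is the order of $\mu$, then numerator and denominator are unary
theta series with the same multiplier on $\Gamma(24aD^2)$
\cite[\S2]{Sh}. Hence $\vartheta_{a,\mu}$ lies in $R$ as soon as $24aD^2$
divides $N$. We always choose $N$ so that this holds for the finitely
many pairs $a,\mu$ in use.

Let $v_1,\dots,v_r\in L$ be an orthogonal basis of $\Zl\otimes L$, say
$b(v_i,v_i)=2a_i\ell^{\alpha_i}$ with $\ell\nmid a_i$. Taking coordinates
identifies $L/\bigoplus\Z v_i$ with a finite subgroup $C$ of $(\Zl/\Z)^r$.
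Summing over the cosets we find
\begin{equation}\label{eq-Phi}
  \Phi_L=\sum_{\mu\in C}\prod_{i=1}^rV^{\alpha_i}\vartheta_{a_i,\mu_i}
  \ \equiv\
  \varphi_L:=\sum_{\mu\in C}\prod_{i=1}^r
  \vartheta_{a_i,\mu_i}^{\,\ell^{\alpha_i}}\ \bmod\ell .
\end{equation}
Write $e=e(L)$. We have $\varphi_L\in R$ and
$\theta_L/\eta^e\equiv\varphi_L\bmod\ell$. By Lemma~\ref{lem-descent}
this already gives Skoruppa's theorem: $\theta_L\equiv f_L\bmod\ell$ for
some $f_L\in M_{e/2}$. By the same lemma,
\begin{equation}\label{eq-tight}
  L\text{ is tight}\iff A\nmid\bar f_L\iff\varphi_L\notin I .
\end{equation}
Note that $\bar f_{L\oplus K}=\bar f_L\bar f_K$ and
$\bar f_{L(\ell)}=\bar f_L^{\,\ell}$.

For higher powers of $\ell$ we need the series $B\in1+T\Z[[T]]$ defined
by $B=1+TB^\ell$. By Lagrange inversion \cite[\S5.4]{GKP}, the
coefficient of $T^{m-1}$ in $B^\sigma$ is the number $\rho$ of
Theorem~\ref{thm-converse}. We also put
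\[
h=\frac{e-r}{2(\ell-1)}\in\tfrac12\Z,\qquad
\Psi_L=E^h\,\theta_L/\eta^{e}.
\]

\begin{Theorem}\label{thm-growth}
  Let $L$ have level $\ell^n$ with $n\ge2$. Put $c=c_n$ and
  $w=\varpi/t^c$, and let $S\subset\cQ$ be the ring of all sums
  $\sum_{i\ge0}f_iw^i$ with $f_i\in R$. Then $\Psi_L$ lies in $S$, and
  \[
  \Psi_L\equiv\varphi_L\,B(w)^\sigma\bmod tS,\qquad \sigma=s(\ell-1)/2 .
  \]
\end{Theorem}

\begin{proof}
  The ring $S$ is a homomorphic image of $R[[T]]$. So it contains every
  power series in $w$ with coefficients in $S$, and $1+wS$ is a group
  closed under square roots. Moreover $\ell\in tS$. Consider the elements
  \[
  u_i=V^it/t^{\ell^i},\qquad \xi_i=V^ix/t^{\ell^i}
  \]
  of $1+\ell\cQ$. We have $V^iy=t^{c-\ell^i}w/\xi_i$. By
  Lemma~\ref{lem-level-l}(c) there are $p,p'\in R'$ with
  $t=x+y^\ell+\varpi p$ and $Vt=x^\ell+y+\varpi p'$. Applying $V^i$ we
  obtain
  \begin{align}
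    \xi_i&=u_i-t^{\ell c-\ell^i(\ell+1)}(w/\xi_i)^\ell
           -t^{c-\ell^i}w\,V^ip &&(0\le i\le n-1),\label{eq-xi}\\
    u_{i+1}&=\xi_i^\ell+t^{c-\ell^i(\ell+1)}\,w/\xi_i
           +t^{c-\ell^{i+1}}w\,V^ip' &&(0\le i\le n-2).\label{eq-u}
  \end{align}
  In the given ranges all exponents of $t$ are positive, with two
  exceptions: the first exponent in~\eqref{eq-xi} is $0$ for $i=n-1$, and
  the first exponent in~\eqref{eq-u} is $0$ for $i=n-2$.

  We show by induction that, for $0\le i\le n-1$,
  \begin{equation}\label{eq-induction}
    u_i,\ \xi_i\in1+wS,\qquad V^iy\in twS,\qquad V^iR'\subseteq S .
  \end{equation}
  First, $u_i\in1+wS$ and $V^iR\subseteq S$. This is trivial for $i=0$,
  and for $i>0$ it follows from the induction hypothesis, \eqref{eq-u}
  and $VR\subseteq R'$. By Lemma~\ref{lem-level-l}(b) every element of
  $R'$, in particular $p$, is a power series in $y$ with coefficients in
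  $R$. So~\eqref{eq-xi} has the form $\xi_i=H(w/\xi_i)$ with
  $H\in S[[T]]$ and $H(0)\in1+wS$. In other words, the series $TH(T)$
  takes the value $w$ at the element $w/\xi_i$ of $\ell\cQ$. Its inverse
  under composition is of the form $TH_1(T)$ with $H_1\in S[[T]]$ and
  $H_1(0)=H(0)^{-1}$. Hence $1/\xi_i=H_1(w)\in1+wS$. It follows that
  $V^iy\in twS$, and the expansion in powers of $y$ yields
  $V^iR'\subseteq S$. This proves~\eqref{eq-induction}.

  For the rest of the proof congruences are modulo $tS$. If $f\in R$,
  then $Vf-f^\ell\in yR'$ by Lemma~\ref{lem-level-l}(b). So
  $V^{i+1}f\equiv(V^if)^\ell$ for $i\le n-1$, and~\eqref{eq-Phi} shows
  that $\Phi_L\in S$ and $\Phi_L\equiv\varphi_L$.

  From~\eqref{eq-xi} and~\eqref{eq-u} we get successively
  $\xi_i\equiv u_i\equiv1$ for $i\le n-2$, then $u_{n-1}\equiv1+w$, and
  finally, for $\xi=\xi_{n-1}$,
  \[
  \xi-w\equiv1-(w/\xi)^\ell\equiv(1-w/\xi)^\ell .
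  \]
  Put $\beta=\xi/(\xi-w)$. Then $\xi-w\equiv\beta^{-\ell}$, whence
  $\xi\equiv\beta^{1-\ell}$ and $\beta\equiv1+w\beta^\ell$. Subtracting
  the equation defining $B(w)$ we see that $\beta-B(w)$, multiplied by an
  element of $1+wS$, lies in $tS$. So $\beta\equiv B(w)$ and
  $\xi^{-s}\equiv B(w)^{2\sigma}$. As the sum of two elements of $1+wS$ is
  a unit, we conclude that $\xi^{-s/2}\equiv B(w)^\sigma$.

  Let $s_i$ be the number of exponents $\alpha_1,\dots,\alpha_r$ greater
  than $i$. Then $s_{n-1}=s$ and $\sum s_i\ell^i=2h$. We have
  $\eta_L^2=\eta^{2r}\prod_i(V^ix)^{-s_i}
  =\eta^{2e}E^{-2h}\prod_i\xi_i^{-s_i}$. Taking square roots in
  $1+\ell\cQ$ gives
  \[
  \Psi_L=\Phi_L\prod_{i=0}^{n-1}\xi_i^{-s_i/2},
  \]
  and both assertions follow.
\end{proof}

\begin{proof}[Proof of part (i) of the Main Theorem]
  By Lemma~\ref{lem-descent}(c) we need only consider admissible $k$.
  These are the numbers $k=e/2+\nu(\ell-1)$ with $\ell^{m-1}\mid 2h+2\nu$.
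  For them $E^{h+\nu}\equiv g^{2h+2\nu}\equiv1\bmod\ell^m$. Multiplying by
  these factors, and noting that $2h=s$ for $n=1$, we find
  \begin{equation}\label{eq-key}
    \theta_L/\eta^{2k}\equiv
    \begin{cases}
      x^\nu\Phi_L&(n=1)\\ t^\nu\Psi_L&(n\ge2)
    \end{cases}
    \quad\bmod\ell^m .
  \end{equation}
  We must show that the right hand side lies in $R+\ell^m\cQ$ for
  $\nu\ge(m-1)c_n$. If $n=1$, then $\Phi_L\in R'$ by~\eqref{eq-Phi}, and we
  use Lemma~\ref{lem-level-l}(a). If $n\ge2$, then $\Psi_L\in S$, and
  $t^\nu S\subseteq R+\ell^m\cQ$ because $t^\nu w^i\in R$ for $i\le m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
  Suppose there is a congruence in a weight less than $\kappa_m(L)$. By
  Lemma~\ref{lem-descent}(c) and~\eqref{eq-key}, the $R$-module
  $R+\ell^m\cQ$ then contains $t^\nu\Psi_L$ for some $\nu<(m-1)c$, and
  hence for $\nu=(m-1)c-1$. For this $\nu$ it also contains $t^{\nu+1}S$ and
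  all $t^\nu w^i$ with $i\ne m-1$. By Theorem~\ref{thm-growth} it therefore
  contains $\ell^{m-1}\rho\,\varphi_L/t$. Since
  $R\cap\ell^{m-1}\cQ=\ell^{m-1}R$, this means $\rho\,\varphi_L\in I$,
  which contradicts~\eqref{eq-tight}.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
  The unimodular lattices $\Lambda_0=\mathsf E_8^3$ and
  $\Lambda_1=\mathsf D_{24}^+$ have the theta series $E_4^3$ and
  $E_4^3+384\Delta$. As $384=2^7\cdot3$, at least one of them, say
  $\Lambda$, is tight.

  Case 1: $n\ge2$. Let $L=\Lambda(\ell^n)^d\oplus\Lambda(\ell)^{d'}$. This
  lattice is tight, since $\bar f_L$ is a power of $\bar f_\Lambda$ and $A$
  is squarefree. We have $\sigma=12d(\ell-1)$ and
  $h=12d\,\frac{\ell^n-1}{\ell-1}+12d'$. Choose $d\ge1$ with
  $\sigma+(m-1)\ell\equiv-1\bmod\ell^m$. Then $\rho\equiv\pm1\bmod\ell$ by
  Lucas' theorem. Next choose $d'$ so that $\ell^{m-1}$ divides
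  $h+(m-1)c_n-1$. Then $\kappa_m(L)-(\ell-1)$ is admissible, and
  Theorem~\ref{thm-converse} applies.

  Case 2: $n=1$. For $m=1$ take $L=\Lambda(\ell)$. Let $m\ge2$. For
  $\nu\ge0$ put
  \[
  \cN_\nu=\{f\in R':x^\nu f\in R+\ell^{\nu+2}\cQ\}.
  \]
  This is an $R$-module, and $\cN_0$ is a ring. The module $\cN_\nu$
  contains $y^{\nu+2}R'$ and, by Lemma~\ref{lem-level-l}(a), also $xR'$. As
  $x^\nu y^{\nu+1}\equiv\varpi^{\nu+1}/t\bmod\ell^{\nu+2}$, we have
  \begin{equation}\label{eq-N}
    fy^{\nu+1}\in\cN_\nu\iff f\in I\qquad(f\in R).
  \end{equation}

  We first find a lattice $K$ of level $\ell$ with $\Phi_K\notin\cN_0$. For
  $\ell\ne7$ take $K=\mathsf E_8(\ell)$, so that $\Phi_K=VJ_4$. Choose
  $\delta\in\{0,1\}$ with $4\mid\ell-1+6\delta$. Since $J_6^2=J_4^3-1728$,
  we have $tJ_6^\delta\in\Zl[J_4]$. If $VJ_4$ were in $\cN_0$, then so would
  be $V(tJ_6^\delta)$. By Lemma~\ref{lem-level-l} this element is congruent
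  to $yJ_6^{\ell\delta}$ modulo $xR'+y^2R'$. By~\eqref{eq-N} and
  Lemma~\ref{lem-descent}(a), the squarefree polynomial $A$ would divide
  $Y^{\ell\delta}$, which forces $\ell=7$.

  For $\ell=7$ take $K=\mathsf A_6^\sharp(7)$, for which $s=5$, $e=36$ and
  $\theta_K=1+O(q^3)$. Then
  \[
  \eta^{36}\Phi_K=g^5\theta_K=1-35q+560q^2+\cdots
  \]
  is a form of weight 18 on $\Gamma_0(7)$. The linear form
  $86184a_0+528a_1+a_2$ in the Fourier coefficients vanishes on the basis
  $E_6^3$, $E_6\Delta$ of $M_{18}$. On $g^5\theta_K$ it takes the value
  $68264\equiv7\bmod49$. So $\Phi_K\notin\cN_0$ by
  Lemma~\ref{lem-descent}(b).

  Now write $\Phi_K\equiv f_0+f_1y\bmod y^2R'$ with $f_0,f_1\in R$. Then
  $f_1\notin I$ by~\eqref{eq-N}, and $f_1^{m-1}\notin I$ since $R/I$ is
  reduced. Again by~\eqref{eq-N}, $(\Phi_K-f_0)^{m-1}$ is not in
  $\cN_{m-2}$. Hence $\Phi_K^i\notin\cN_{m-2}$ for some $i\ge0$. Choose
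  $d\ge1$ such that $\ell^{m-1}$ divides $i\,s(K)+24d+2(m-2)$. Expanding
  $384^d=(\Phi_{\Lambda_1(\ell)}-\Phi_{\Lambda_0(\ell)})^d$ we see that one
  of the lattices
  \[
  L=K^i\oplus\Lambda_0(\ell)^{d-d'}\oplus\Lambda_1(\ell)^{d'}
  \qquad(0\le d'\le d)
  \]
  satisfies $\Phi_L\notin\cN_{m-2}$. For this $L$ the weight
  $\kappa_m(L)-(\ell-1)$, which corresponds to $\nu=m-2$, is admissible.
  By~\eqref{eq-key} there is no congruence in this weight. There is none in
  a smaller admissible weight either, as multiplication by a power of
  $E^{\ell^{m-1}}$ shows.
\end{proof}

\section{Tight Lattices}

In this section we reduce the question of tightness to lattices of level
dividing~$\ell$. The tool is the operator $\partial=q\,\frac d{dq}$, used
as in~\cite{SwD}.

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
  For $f\in R$ we have $\partial f/\eta^4\in R$. From
  $\partial\eta=E_2\eta/24$ and the congruences $E_2\equiv E_{\ell+1}$ and
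  $E\equiv1$ we get
  \[
  \partial(\eta^if)\equiv\eta^{i+2\ell+2}
  \Big(\frac i{24}J_{\ell+1}f+t\,\frac{\partial f}{\eta^4}\Big)\bmod\ell .
  \]
  We apply this $\frac{\ell-1}2$ times, starting with $i=1$. The successive
  values of $i$ are congruent to $1,3,\dots,\ell-2$ modulo $\ell$. Hence
  \[
  \eta^{-\ell^2}\,\partial^{(\ell-1)/2}(\eta f)\in\omega f+tR+\ell\cQ,
  \]
  where $\omega$ is $J_{\ell+1}^{(\ell-1)/2}$ times a unit of $\Zl$, and does
  not depend on $f$. The weighted homogeneous polynomials $A$ and
  $\bar E_{\ell+1}$ are coprime, so they generate an ideal containing a
  power of $\bar\Delta$. Therefore $\omega$ is a unit modulo $I$.

  For $u\in\Zl$ the number $1-\leg a\ell(au^2)^{(\ell-1)/2}$ is congruent to
  $1$ if $\ell\mid u$, and to $0$ otherwise. The elements of $\ell\mu+\Z$
  divisible by $\ell$ form the set $\ell(\mu+\Z)$. Consequently
  \[
  (\eta\,\vartheta_{a,\mu})^{\ell^2}\equiv V^2(\eta\,\vartheta_{a,\mu})\equiv
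  \Big(1-\leg a\ell\,\partial^{(\ell-1)/2}\Big)(\eta\,\vartheta_{a,\ell\mu})
  \bmod\ell .
  \]
  Dividing by $\eta^{\ell^2}$, and using
  $\eta^{1-\ell^2}\equiv t^{(\ell+1)/2}$, we obtain
  \begin{equation}\label{eq-frob}
    \vartheta_{a,\mu}^{\,\ell^2}\equiv
    -\leg a\ell\,\omega\,\vartheta_{a,\ell\mu}\bmod I .
  \end{equation}

  In the notation of~\eqref{eq-Phi} put $\beta_i=\lfloor\alpha_i/2\rfloor$.
  Then $L^\flat=L+\sum\Z\,\ell^{-\beta_i}v_i$, as one checks locally. With
  respect to the vectors $\ell^{-\beta_i}v_i$ we thus have
  \[
  \varphi_{L^\flat}=\sum_{\mu\in C}\prod_{i=1}^r
  \vartheta_{a_i,\ell^{\beta_i}\mu_i}^{\,\ell^{\alpha_i-2\beta_i}} .
  \]
  The factor $-\leg a\ell\omega$ in~\eqref{eq-frob} is independent of $\mu$.
  Repeated use of~\eqref{eq-frob} shows therefore that $\varphi_L$ and
  $\varphi_{L^\flat}$ differ in $R/I$ by a unit factor. The theorem follows
  from~\eqref{eq-tight}.
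\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-genus}]
  For $\ell=5,7,11$ we have $A=X$, $Y$, $XY$, respectively. If the stated
  condition on $k$ fails, then $A$ divides every monomial of weight $k$. So
  the condition is necessary.

  Since $e(L)\equiv e(L^\flat)\bmod24$, the condition holds for $L^\flat$ if
  it holds for $L$. Suppose that the genus of $L^\flat$ contains a tight
  lattice $K$. Choose an isometry
  $\Z_\ell\otimes L^\flat\to\Z_\ell\otimes K$. Let $L_1$ be the sublattice of
  $K$ which agrees with $K$ at all primes other than $\ell$, and with the
  image of $\Z_\ell\otimes L$ at $\ell$. Then $L_1$ lies in the genus of $L$
  and $L_1^\flat=K$. So $L_1$ is tight by Theorem~\ref{thm-flat}. It remains
  to treat the genera of level $1$ and $\ell$, which is done in the Appendix.
\end{proof}

\section*{Appendix}

We construct a tight lattice in each genus of level dividing $\ell$ which
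satisfies the condition of Theorem~\ref{thm-genus}. A lattice has
\emph{type} $(r_0,r_1)$ if its elementary divisors are $1$ and $\ell$ with
multiplicities $r_0$ and $r_1$. By \cite[Ch.~15, Theorem~13]{CS} the type
determines the genus, and $(r_0,r_1)$ occurs if and only if
$e=r_0+\ell r_1$ is divisible by $4$, and by $8$ in case $r_0r_1=0$. We
admit the zero lattice, which has $\bar f=1$ and is tight.

\begin{Lemma}\label{lem-quaternary}
  If $L$ is tight, then so is $L\oplus K$ for some $K$ of type $(2,2)$.
\end{Lemma}

\begin{proof}
  Let $K_i$ run through the left ideal classes of a maximal order in the
  quaternion algebra ramified at $\ell$ and $\infty$. With their normalized
  norm forms these are lattices of type $(2,2)$. Let $w_i\in\{2,4,6\}$ be
  the number of units of the right order of $K_i$. Eichler's mass formula
  and the formula for the row sums of the Brandt matrices
  \cite[\S\S1--2]{Gr} give
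  \[
  \sum_i\frac{\theta_{K_i}}{w_i}=\frac{\ell\,VE_2-E_2}{24}
  \equiv-\frac{E_{\ell+1}}{24}\bmod\ell .
  \]
  Choose an irreducible factor $P$ of $A$ which does not divide $\bar f_L$.
  Since $P$ does not divide $\bar E_{\ell+1}$, it does not divide all the
  $\bar f_{K_i}$.
\end{proof}

The map $L\mapsto L(\ell)^\flat$ interchanges $r_0$ and $r_1$, multiplies
$e$ by $\ell$ modulo $24$, and preserves tightness. We may therefore assume
$r_0\ge r_1$. Subtracting $(2,2)$ from the type lowers $k=e/2$ by $\ell+1$,
which does not affect the condition of Theorem~\ref{thm-genus}. By
Lemma~\ref{lem-quaternary} we are left with the types
\begin{equation}\label{eq-types}
  (r_0,0),\qquad(r_0,1),\qquad(r_0,2)\text{ with }r_0\equiv6\bmod8 .
\end{equation}

For $\ell\le23$ let $F_\ell$ be the sublattice of $\mathsf D_{24}^+$ fixed by
a cyclic permutation of $\ell$ coordinates. At the primes different from
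$\ell$ it is an orthogonal summand, and at $\ell$ it is the diagonal lattice
$\langle1,\dots,1,\ell\rangle$. So it has type $(24-\ell,1)$. Counting orbits
as in \cite[Theorem~1]{Sk} gives
$\theta_{F_\ell}\equiv E_4^3+384\Delta\bmod\ell$.

\medskip
Case 1: $\ell\ge13$. It suffices to find, for each of the types $(0,0)$,
$(r_0,1)$ with $r_0\le7$, and $(6,2)$, a lattice $K$ with
$A\nmid X\bar f_K$. Indeed, all the lattices $K\oplus\mathsf E_8^i$ are then
tight, and they exhaust the types~\eqref{eq-types}. If $A$ divides
$X\bar f_K$, then $E_4\theta_K$ is congruent to a form of weight
$k'=e(K)/2+5-\ell$ with constant term~$1$. For $K=0$ this is impossible since
$k'<0$.

For the type $(r_0,1)$ we have $k'=(r_0+10-\ell)/2\le2$. So we would have
$k'=0$ and $E_4\theta_K\equiv1$, and $(\ell,r_0)$ would be $(13,3)$ or
$(17,7)$. In the first case $\theta_K\equiv E_4^2$, and in the second we take
$K=F_{17}$. The coefficient of $q$ in $E_4\theta_K$ is then congruent to $720$
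and $1344$, respectively, and is not divisible by $\ell$.

For the type $(6,2)$ we have $k'=8$, so we need a $K$ with
$\theta_K\not\equiv E_4$. Choose an integral vector
$v=(v_1,v_2,v_3,0,\dots,0)\in\Z^8$ which is nonzero and isotropic modulo
$\ell$. Let $K$ consist of the vectors of $\mathsf E_8=\mathsf D_8^+$
orthogonal to $v$ modulo~$\ell$. Splitting off a hyperbolic plane over
$\Z_\ell$ shows that $K$ has type $(6,2)$. Now project the $240$ roots of
$\mathsf E_8$ to the first three coordinates. Forty of them go to~$0$. The
others go to the $13$ lines spanned by the nonzero vectors of $\{0,\pm1\}^3$,
and such a line receives $20$, $2$ or $32$ roots according as the vector has
$1$, $2$ or $3$ nonzero entries. Modulo $\ell$, the vector $v$ is orthogonal to
at most one of these lines. For otherwise it would be proportional to the
cross product of two such vectors, whose norm lies between $1$ and $9$, and so
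it would not be isotropic. The number of roots outside $K$ is thus $200$,
$180$, $198$ or $168$. None of these has a prime factor $\ge13$, and so
$\theta_K\not\equiv E_4$.

\medskip
Case 2: $\ell\in\{7,11\}$ and $8\mid e$. Here $Y$ divides $A$. The last type
in~\eqref{eq-types} does not occur, since it has $e\equiv4\bmod8$. The others
are the types of $\mathsf E_8^i$ and $K\oplus\mathsf E_8^i$, where $K$ has type
$(1,1)$ for $\ell=7$ and $(5,1)$ for $\ell=11$. As $f_K$ has weight $4$ or $8$,
the polynomial $\bar f$ of each of these lattices is a power of $X$. So they
are tight.

\medskip
Case 3: $\ell\in\{5,11\}$ and $12\mid e$. Here $X$ divides $A$. Let $K$ have
type $(12-\ell,1)$, so that $\bar f_K=Y$. The polynomials belonging to $F_\ell$
and $\mathsf D_{24}^+$ are not divisible by $X$ either. Hence every orthogonal
sum of copies of $K$, $F_\ell$ and $\mathsf D_{24}^+$ is tight. Up to multiples
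of $(24,0)$, the types~\eqref{eq-types} with $12\mid e$ are $(0,0)$,
$(12-\ell,1)$, $(24-\ell,1)$ and $(14,2)$. The first three are those of $0$,
$K$ and $F_\ell$. The last one is that of $K\oplus K$ for $\ell=5$ and of
$K\oplus F_{11}$ for $\ell=11$.

The proof of Theorem~\ref{thm-genus} is now complete.

\end{document}
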